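# A short elementary proof of the multistar theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campion Loth, Halasz, Masařík, Mohar and Šámal proved that the expected number of faces in a random embedding of a multistar with $n$ nonleaf edges differs by less than $1/(n+1)$ from that of the $n$-edge dipole. Their proof starts from a formula that Stanley obtained by character theory, and continues with a case analysis. We give a self-contained proof consisting of one signed double count and one binomial estimate.

## 1. Introduction

A *multistar* is a connected loopless multigraph in which one vertex, the *centre*, meets every edge. An edge is a *leaf edge* if its other end has degree 1. A *random embedding* is obtained by choosing, independently and uniformly, a cyclic order of the edges at each vertex. Put
$$
H_n=1+\frac12+\dots+\frac1n,\qquad \Delta_n=H_{n-1}+\Big\lceil \frac n2\Big\rceil^{-1}.
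$$
The following is the main theorem of [3].

**Theorem.** *Let $F$ be the number of faces in a random embedding of a multistar with $n\ge2$ nonleaf edges and any number of leaf edges. Then*
$$
\big|\,\mathbb E F-\Delta_n\big|<\frac1{n+1}.
$$

Our $n$ is called $n'$ in [3]. The value $n=1$ cannot occur. If $n=0$, the graph is a tree, $F=1$, and $\Delta_0$ is undefined.

**Previous work.** The only proof of the theorem that I know of is the original one [3]. It has two parts.

1. It quotes Stanley's formula [9, Theorem 3.1] for the distribution of $F$. Stanley derives this from a Schur function identity, the character values on a long cycle, the hook-content formula and Pieri's rule. The distribution can also be reached through bijections for coloured factorizations, followed by a change of basis in the ring of symmetric functions; see [1, 2].
2. It bounds the resulting error term by refining the partition of edge multiplicities into parts 2 and 3. It then counts subpartitions of weight $i$, with separate estimates for $i\in\{2,3\}$, even $i\le n/2$, odd $i\le n/2$, $i\in\{n-3,n-2\}$, and the remaining $i>n/2$.

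For dipoles, the distribution has direct combinatorial proofs [5, 6]. Exact averages for dipoles and bouquets appear in [10]. Campion Loth and Rattan [4] treat the more general product of two fixed-point-free conjugacy classes. They place the average number of cycles between $H_n-3$ and $H_n+1$, which is too wide an interval to give the theorem.

**What is new.** The contribution is the proof, which replaces both parts above.

1. Characters and symmetric functions are replaced by a short double count (§2.2). The device that makes it work is to keep exactly one leaf edge instead of deleting them all.
2. The case analysis is replaced by a single estimate, valid for all multistars (§2.3). It comes from grouping terms by their number of parts instead of their weight.

No result from the papers above is used.

## 2. The proof

Permutations are composed from right to left, and $c(\rho)$ is the number of cycles of $\rho$, including fixed points. Recall that $c(\rho\rho')=c(\rho'\rho)$, that a permutation $\rho$ of $m$ points has sign $(-1)^{m-c(\rho)}$, and that
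$$
\sum_{\rho\in \mathfrak S_m}z^{c(\rho)}=z(z+1)\cdots(z+m-1). \tag{1}
$$
Identity (1) holds because the $m$th point is either fixed or inserted into a cycle after one of the other $m-1$ points.

### 2.1. Faces as cycles

Regard the cyclic orders as permutations of the edges. Let $\sigma$ be the one at the centre, and let $\alpha$ be the product of all the others. A facial walk that leaves the centre along $e$ returns along $\alpha(e)$ and leaves again along $\sigma\alpha(e)$. Hence $F=c(\sigma\alpha)$.

Deleting a leaf edge does not change the number of faces, and the cyclic order that remains at the centre is still uniform. So the distribution of $F$ does not depend on the number of leaf edges. We may therefore assume that there is **exactly one** leaf edge. Call it $0$, and label the other edges by $[n]=\{1,\dots,n\}$.

Condition on $\alpha$. It fixes $0$ and has $k\ge1$ further cycles, each of length at least 2, so $n\ge 2k$. The permutation $\sigma$ is uniform among the $n!$ cyclic permutations of $\{0,\dots,n\}$. Call a set $S\subseteq[n]$ *invariant* if $\alpha(S)=S$, that is, if it is a union of some of these $k$ cycles. For such a set, let $\varepsilon(S)$ be the sign of the restriction $\alpha|_S$, with $\varepsilon(\varnothing)=1$.

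### 2.2. A double count

**Lemma.** *As polynomials in $q$,*
$$
(n+1)!\;\mathbb E\,q^{F}=\sum_{S\text{ invariant}}\varepsilon(S)\prod_{j=1}^{|S|}(j-q)\prod_{j=0}^{n-|S|}(j+q). \tag{2}
$$

*Proof.* A *split* consists of a set $S\subseteq[n]$, with complement $T=[n]\setminus S$, a permutation $\tau$ of $S\cup\{0\}$, and a permutation $\pi$ of $T\cup\{0\}$. Its *weight* is $(-1)^{c(\tau)-1}$. We count the cycles of $\tau$ and $\pi$ on their own domains, and extend both by the identity when multiplying them.

The two domains share only $0$. So the product $\tau\pi$ joins the two cycles through $0$,
$$
(0\;b_1\dots b_s)\,(0\;a_1\dots a_r)=(0\;a_1\dots a_r\;b_1\dots b_s)\qquad(r,s\ge0), \tag{3}
$$
and keeps all other cycles of $\tau$ and $\pi$. In particular,
$$
c(\pi\tau)=c(\tau\pi)=c(\tau)+c(\pi)-1. \tag{4}
$$
We evaluate in two ways the sum over all splits
$$
Z=\sum(-1)^{c(\tau)-1}q^{c(\tau\pi\alpha)}=\sum(-1)^{c(\tau)-1}q^{c(\pi\alpha\tau)}.
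$$

**First count: fix $\rho=\tau\pi$.** Let $\rho$ be any permutation of $\{0,\dots,n\}$, and let $\ell$ be the length of its cycle through $0$. To specify a split with $\tau\pi=\rho$, we cut that cycle as in (3), in one of $\ell$ ways, and give each other cycle of $\rho$ to either $\pi$ or $\tau$. Each cycle given to $\tau$ multiplies the weight by $-1$. So these splits have total weight
$$
\ell\,(1-1)^{c(\rho)-1}=\begin{cases}n+1&\text{if }c(\rho)=1,\\ 0&\text{otherwise.}\end{cases}
$$
The first expression for $Z$ now gives $Z=(n+1)\cdot n!\;\mathbb E\,q^F$, the left side of (2).

**Second count: fix $S$.** Here we use the second expression for $Z$.

If $S$ is not invariant, fix $x\in S$ with $y=\alpha(x)\in T$. Since $\alpha$ fixes $0$, we have $(0\;y)\,\alpha\,(0\;x)=\alpha$. Thus the involution
$$
(\tau,\pi)\mapsto\big((0\;x)\,\tau,\ \pi\,(0\;y)\big)
$$
preserves $\pi\alpha\tau$ and negates the weight. So $S$ contributes $0$.

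If $S$ is invariant, then $\pi\alpha\tau=\pi'\tau'$, where $\pi'=\pi\cdot\alpha|_T$ and $\tau'=\alpha|_S\cdot\tau$. The map $(\tau,\pi)\mapsto(\tau',\pi')$ permutes the splits with this $S$ and multiplies weights by $\varepsilon(S)$. By (4), the contribution of $S$ is
$$
\varepsilon(S)\sum_{\tau'}(-q)^{c(\tau')-1}\sum_{\pi'}q^{c(\pi')}.
$$
Here $\tau'$ and $\pi'$ range over all permutations of $|S|+1$ and $n-|S|+1$ points respectively. By (1), this is the term of $S$ in (2). ∎

### 2.3. The estimate

Differentiate (2) at $q=1$. The empty set contributes $(n+1)!\,H_{n+1}$. The term of any other $S$ contains the factor $1-q$, so it contributes $-\varepsilon(S)\,(|S|-1)!\,(n-|S|+1)!$. Also, checking each parity of $n$ shows that $\Delta_n=H_{n+1}+\frac{(-1)^n}{n(n+1)}$. Hence
$$
(n+1)\,(\Delta_n-\mathbb E F)=\frac{(-1)^n}{n}+\sum_{\substack{S\text{ invariant}\\ S\neq\varnothing}}\frac{\varepsilon(S)}{\binom{n}{|S|-1}}. \tag{5}
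$$

For $1\le i\le k$, there are $\binom ki$ invariant sets $S$ made of $i$ cycles. Each has $|S|\ge2i$ and $n-|S|\ge2(k-i)$, so
$$
\binom{n}{|S|-1}\ \ge\ \binom{2k}{2i-1}\ \ge\ 2\binom ki\binom k{i-1}.
$$
The first inequality holds because $\binom{a+b}{a}$ is nondecreasing in both $a$ and $b$. For the second, divide $2k$ objects into two halves, and choose $i$ from either half and $i-1$ from the other.

Since $\binom k{i-1}\ge k$ for $2\le i\le k$, applying the triangle inequality to (5) gives
$$
(n+1)\,|\Delta_n-\mathbb E F|\ \le\ \frac1n+\sum_{i=1}^k\frac1{2\binom k{i-1}}\ \le\ \frac1n+\frac12+\frac{k-1}{2k}\ =\ 1+\frac1n-\frac1{2k}\ \le\ 1 .
$$
If $n>2k$, the last inequality is strict. If $n=2k$, all $k$ cycles are transpositions. Then the terms of (5) with $i=1$ are negative while $(-1)^n/n$ is positive, so the first inequality is strict.

The bound holds for every $\alpha$, and therefore also after averaging over $\alpha$. This proves the theorem. ∎

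## 3. Remarks

**The dipole.** For $k=1$, the sum in (5) has the single term $(-1)^{n-1}/n$, so $\mathbb EF=\Delta_n$. Thus the proof also shows that $\Delta_n$ is the expected number of faces of the $n$-edge dipole, which is derived separately in [3].

**Credit for the ingredients.** Identity (2) is Stanley's formula [9] with its product of shift operators multiplied out, so only its derivation is claimed as new. For fixed $S$, the signed sum of the products $\tau\pi$ is, up to sign, the Young symmetrizer of a hook tableau with $0$ in its corner. The cancellation by a transposition in the second count is the classical argument used for Young symmetrizers [8, §4.2]. This is what suggested the double count, although the proof needs no representation theory. For the usual role of hooks in such problems, see [7, §2].

**A sign in the original argument.** The arXiv version of [3] identifies the joint contribution of $S=\varnothing$ and $S=[n]$ to $\mathbb EF$ with $\Delta_n$. Since $\varepsilon([n])=(-1)^{n-k}$, this is exact for odd $k$, but off by $\frac{2}{n(n+1)}$ for even $k$. Formula (5) includes this term, so the theorem is true as stated in both cases. For example, with two double edges the right side of (5) is $\frac14-\frac24+\frac14=0$. This gives $\mathbb EF=\Delta_4=\frac73$, in agreement with direct enumeration.
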